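# Look-ahead optimal partitioning: penalized change-in-slope estimation at the cost of binary segmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Changes in slope can be estimated by a fast recursive search, as in LABS, or by minimizing a penalized residual sum of squares over all continuous piecewise-linear fits, as in CPOP. The second approach is the usual benchmark for accuracy, but it is much slower, and no polynomial bound on its running time is known. We show that the penalized criterion can be minimized at the cost of binary segmentation. For every data set and every fixed $\alpha>0$, our algorithm returns in $O(n\log n)$ operations an exact global minimizer of the criterion, with the penalty at each location changed by a factor between $1-\alpha$ and $1+\alpha$. This suffices for consistency with any number of change-points. Under Gaussian noise, with up to about $n^{1/5}$ detectable changes, a refinement step returns the minimizer of the unchanged criterion with probability tending to one, still in $O(n\log n)$ operations. For an arbitrary signal in Gaussian noise, that minimizer is found in polynomial time with high probability.

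## 1 Introduction

Methods for detecting changes in the slope of a continuous trend fall into two groups. The first searches the data with a single-change contrast. It includes Narrowest-Over-Threshold (Baranowski et al., 2019), Isolate-Detect (Anastasiou and Fryzlewicz, 2022) and Look-Ahead Binary Segmentation (LABS; Fryzlewicz, 2026). LABS typically costs $O(n\log n)$, where $n$ is the sample size. It is proved consistent for a fixed number of change-points, under two conditions on a noiseless version of its recursion.

The second group minimizes the residual sum of squares plus a penalty for each change-point. CPOP (Fearnhead et al., 2019) does this exactly, by dynamic programming over piecewise-quadratic functions; see also Troeng and Fält (2018). In the simulations of Fryzlewicz (2026), CPOP had the highest average rate of recovering the number of changes, but was about forty times slower than the best version of LABS. Its observed cost is quadratic when the number of changes is fixed, and we know of no polynomial worst-case bound for it.

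Several other algorithms address the optimization problem. Bellman and Roth (1969) and Runge et al. (2020) restrict the fitted values at the change-points to a finite set, and their recursions range over all pairs of locations. Aronov et al. (2006) give approximation schemes for a prescribed number of changes, with running times that are polynomial but far from linear. Narula and Dey (2026) study the exact solvability of a multivariate version with real-valued locations. Faster approximations exist when the fit may be discontinuous (Guha et al., 2006; Acharya et al., 2016; Lokshtanov et al., 2021). They rely on the segments being fitted independently, which continuity rules out.

We propose Look-Ahead Optimal Partitioning (LAOP), which attains the optimality of the second group at the cost of the first. As in LABS, the splits of a binary recursion are not taken to be change-points. Here the recursion halves its intervals, and each interval proposes a bounded number of lines. A single pass through the data then joins these lines, looking ahead to the proposals of the intervals that it has not yet reached.

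Our main result is that LAOP solves exactly, on every data set, a version of the CPOP problem with slightly altered penalties. We then show that the alteration is statistically harmless, and that under Gaussian noise it can be removed. To our knowledge, these are the first near-linear-time guarantees for the continuous problem.

Several ingredients have precedents. Reusing fits from a sparse system of intervals is the idea of Qian et al. (2023), and is related to the seeded intervals of Kovács et al. (2023). Exact optimality for a perturbed instance is the notion of a certified algorithm of Makarychev and Makarychev (2020). The passage from approximation to exactness on random inputs follows the strategy of Beier and Vöcking (2006).

Section 2 states the problem and the observation on which the method rests. Section 3 describes LAOP and its refinement step, and Section 4 gives the guarantees. All proofs are in the supplement that follows.

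## 2 Motivation and problem statement

We observe $X=(X_1,\dots,X_n)$, with $n\ge3$. A set $K\subset\{2,\dots,n-1\}$ of change-points divides $[1,n]$ into closed *segments*, whose endpoints are consecutive points of $K\cup\{1,n\}$. A *fit* is a pair $(K,g)$ in which $g\in\mathbb R^n$ is affine on every segment of $K$. For a penalty $\beta>0$, the CPOP criterion is

$$Q(K,g)=\|X-g\|^2+\beta|K|. \tag{1}$$

Write $g_K$ for the least-squares fit with change-points $K$, put $Q(K)=Q(K,g_K)$, and let $K^*$ minimize $Q(K)$. Given $K$, the fit $g_K$ solves a tridiagonal system and costs $O(n)$.

A small relative error in (1) is of little statistical use. For noise of variance $\sigma^2$, the minimum is typically of order $n\sigma^2$, while $\beta$ is of order $\sigma^2\log n$. A fixed relative error therefore permits of order $n/\log n$ spurious change-points. We require something stronger.

**Definition 2.1 ($\alpha$-solution).** Let $0\le\alpha\le1/2$. A set $K$ is an *$\alpha$-solution* if there are numbers $\beta_t$ with $|\beta_t-\beta|\le\alpha\beta$ such that $(K,g_K)$ minimizes

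$$\|X-g\|^2+\sum_{t\in K}\beta_t \tag{2}$$

over all fits.

There are two obstacles to speed. The number of possible segments is of order $n^2$, and continuity ties the fit on each segment to the fits on all the others. Both are overcome through one property of optimal fits.

Throughout, intervals $I=[s,t]\subset[1,n]$ have integer endpoints and length $|I|=t-s\ge1$. Put

$$\langle x,y\rangle_I=\sum_{u=s}^t w_ux_uy_u,$$

where $w_u=1/2$ if $u\in\{s,t\}\setminus\{1,n\}$ and $w_u=1$ otherwise. These inner products add up over adjacent intervals, and on $[1,n]$ they give the Euclidean one. Let $L_I$ be the line minimizing $\|X-L_I\|_I$, and put $D_I(q)=\|q-L_I\|_I$. For every line $q$,

$$\|X-q\|_I^2=\|X-L_I\|_I^2+D_I(q)^2. \tag{3}$$

Call a fit *flat* if $D_J(g)\le3\sqrt\beta$ for every interval $J$ contained in one of its segments. Every minimizer of (2) is flat, because six further change-points would allow $J$ to be fitted separately. The line on a segment is therefore determined, up to $O(\sqrt\beta)$, by any sub-interval of comparable length. Only boundedly many lines need be considered for each such sub-interval, whatever the size of the signal.

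## 3 Look-Ahead Optimal Partitioning (LAOP)

### 3.1 The algorithm

A *block* of level $j\ge0$ is an interval $B=[1+i2^j,\,1+(i+1)2^j]$ contained in $[1,n]$, with $i$ an integer. Let $B^+$ be $B$ extended by $3|B|$ on each side. We say that $B$ *serves* a segment $I$ if $B\subset I\subset B^+$.

Fix a precision $\delta>0$ and put $\eta_j=\delta\sqrt\beta\,2^{-\lfloor j/2\rfloor}$. The *cells* of level $j$ are the sets $[k\eta_j,(k+1)\eta_j)$, $k\in\mathbb Z$. Any two cells are nested or disjoint.

For a block $B$ of level $j$, let $\mathcal P_B^\infty$ be the set of lines whose values at both ends of $B$ are integer multiples of $\eta_j/16$. The lines *proposed* by $B$ are

$$\mathcal P_B=\{p\in\mathcal P_B^\infty: D_B(p)\le4\sqrt\beta\}.$$

Two lines may be joined at time $t$ when their values at $t$ lie in nested cells, each cell being taken at the level of its own block. Continuity is thus enforced at the resolution of the shorter segment.

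To find the joins quickly, call a level-$j$ cell $c$ *listed* at $t$ if it contains a point within $52\sqrt\beta\,2^{-j/2}$ of $L_B(t)$, for some level-$j$ block $B$ with $t\in B^+$. The listed pairs $(j,c)$ form a forest. The parent of $(j,c)$ is $(j-1,c')$ if the level-$(j-1)$ cell $c'\supset c$ is listed.

**Algorithm 1 (LAOP).**

1. For every block $B$ and $p\in\mathcal P_B$, set $V(B,p)=0$ if $1\in B^+$, and $V(B,p)=\infty$ otherwise.
2. For $t=2,\dots,n$, do the following, omitting (b)–(d) when $t=n$.
   - (a) *Advance.* Whenever $[t-1,t]\subset B^+$, add $\|X-p\|^2_{[t-1,t]}$ to $V(B,p)$.
   - (b) *Close.* For each listed $(j,c)$, let $E(j,c)$ be the least $V(B,p)$ over level-$j$ blocks with $t\in B^+$ and $\max B\le t$, and lines with $p(t)\in c$.
   - (c) *Match.* Let $F(j,c)$ be the least value of $E$ at $(j,c)$, its ancestors and its descendants.
   - (d) *Open.* For each level-$j$ block with $t\in B^+$ and $t\le\min B$, and each $p\in\mathcal P_B$ with $p(t)$ in a listed level-$j$ cell $c$, replace $V(B,p)$ by $\min\{V(B,p),F(j,c)+\beta\}$.
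3. Take the least $V(B,p)$ with $n\in B^+$. Trace back the times at which its segments were opened, and return them as $\hat K$.

Empty minima are infinite. The estimated signal is $g_{\hat K}$, which is exactly continuous.

### 3.2 Refinement of the locations

Given points $1=\tau_0<\dots<\tau_{N+1}=n$, put

$$m_j=\tau_{j+1}-\tau_j,\qquad \ell_i=\min(m_{i-1},m_i),\qquad W_i=\{t\in\mathbb Z:|t-\tau_i|\le\ell_i/8\}, \tag{4}$$

for $0\le j\le N$ and $1\le i\le N$, with $W_0=\{1\}$ and $W_{N+1}=\{n\}$. Let $j(i)$ index the longer of the segments meeting at $\tau_i$, with ties broken to the left. For $i=0$ and $i=N+1$ it indexes the only such segment.

The refinement computes these quantities once, from $\hat K$, and then moves the change-points within the windows $W_i$. It has one integer parameter $2\le M\le n$, and uses the offsets

$$\mathcal O=\{0\}\cup\{\pm\sqrt\beta\,n^{-3}(1+1/M)^k: k\ge0,\ (1+1/M)^k\le n^6\}.$$

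**Algorithm 2 (Refinement).** Start from $\hat K$ and repeat the following $\lceil5\log_2n\rceil$ times.

1. Let $t_i\in W_i$ be the current points, $g$ their least-squares fit, and $q_j$ its line on segment $j$. Compute $\Lambda(t)=\sum_u(X_u-g_u)(u-t)_+$ for all $t$.
2. Divide each $W_i$ into groups. One group is $\{t_i\}$. The others consist of the points on a given side of $t_i$ whose distance from it lies in $[(1+1/M)^k,(1+1/M)^{k+1})$, for $k\ge0$. From each group retain a maximizer and a minimizer of $\Lambda$.
3. The candidates for the $i$th vertex of the fit are the pairs $(t,\,q_{j(i)}(t)+o)$, with $t\in W_i$ retained and $o\in\mathcal O$. Choose one candidate for each $i=0,\dots,N+1$ to minimize (1), by a shortest-path recursion in $i$. Their locations become the current points.

The current fit is always among the candidates, so $Q$ never increases.

## 4 Optimality of LAOP

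Costs count arithmetic operations, comparisons, square roots and roundings of real numbers. The letters $c$ and $C$, with or without subscripts, denote positive absolute constants, except where $c$ names a cell.

### 4.1 Arbitrary data

**Theorem 4.1.** *Let $X\in\mathbb R^n$, $\beta>0$ and $0<\alpha\le1/2$. Algorithm 1, with $\delta=c_0\alpha/\log(1/\alpha)$, uses*

$$O\{\alpha^{-2}\log^2(1/\alpha)\;n\log n\}$$

*operations and returns an $\alpha$-solution. Specifically,*

$$Q(\hat K)\le Q(K)+\alpha\beta\,|K\,\triangle\,\hat K|\qquad\text{for every }K. \tag{5}$$

Inequality (5) says that $\hat K$ minimizes (2) with $\beta_t=(1-\alpha)\beta$ on $\hat K$ and $\beta_t=(1+\alpha)\beta$ elsewhere. It implies

$$\|X-g_{\hat K}\|^2+(1-\alpha)\beta|\hat K|\le\min_K\big\{\|X-g_K\|^2+(1+\alpha)\beta|K|\big\}.$$

In particular, LAOP approximates the minimum of (1) within the factor $(1+\alpha)/(1-\alpha)$. The error in (5), however, involves only the change-points at which the two sets differ. This allows $\alpha$ to stay fixed as their number grows.

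### 4.2 Assumptions and consistency

Suppose now that $X_t=f_t+\varepsilon_t$. The signal $f$ is continuous and piecewise linear, with change-points $\tau_1<\dots<\tau_N$ and slope changes $\Delta_1,\dots,\Delta_N$. The spacings $\ell_i$ are those of (4). All these quantities may depend on $n$, and $N=0$ is allowed.

**Assumption 4.1 (Noise and penalty).** The errors are independent, centered and $\sigma$-sub-Gaussian, and $\beta\ge C_1\sigma^2\log n$.

**Assumption 4.2 (Signal strength).** $\Delta_i^2\ell_i^3\ge C_2\beta$ for $i=1,\dots,N$.

**Theorem 4.2.** *There are absolute constants $\gamma>0$, $C_1$, $C_2$ and $C$ with the following property. Under Assumptions 4.1 and 4.2, with probability at least $1-1/n$, every $\gamma$-solution has exactly $N$ points $\hat\tau_1<\dots<\hat\tau_N$, and*

$$|\hat\tau_i-\tau_i|\le C\Big(\frac{\beta}{\Delta_i^2\ell_i}\Big)^{1/2},\qquad i=1,\dots,N.$$

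*This applies to $K^*$, and to the output of Algorithm 1 with $\alpha=\gamma$.*

**Remark 4.1 (Rate).** In the regime of Fryzlewicz (2026), $|\Delta_i|\asymp n^{-1}$ and $\ell_i\asymp n$. With $\beta\asymp\sigma^2\log n$, the bound is then the rate $(n\log n)^{1/2}$ proved there for LABS. No condition on a population recursion is needed. Fearnhead et al. (2019) and Do et al. (2026) prove consistency of penalized estimators of this kind for fixed $N$. Yu et al. (2022) allow $N$ to grow, using discontinuous fits and a strength condition that carries a factor $N$.

### 4.3 Exact computation

**Theorem 4.3.** *Let the errors be independent $\mathcal N(0,\sigma^2)$, with $\sigma>0$.*

*(a) Under Assumptions 4.1 and 4.2, Algorithm 1 with $\alpha=\gamma$, followed by Algorithm 2, returns the unique minimizer $K^*$ of (1) with probability at least*

$$1-\frac2n-\frac{C(N+1)\beta}{\sigma^2M}.$$

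*On every data set it uses $O\{n\log n+(|\hat K|+1)M^4\log^5n\}$ operations.*

*(b) Let $f\in\mathbb R^n$, $\beta>0$ and $0<\nu<1$ be arbitrary. Algorithm 1 with $\alpha=c\nu/\{n^5(1+\beta/\sigma^2)\}$ returns $K^*$ with probability at least $1-\nu$. Its cost is polynomial in $n$, $1/\nu$ and $\beta/\sigma^2$.*

**Corollary 4.1.** *In the setting of part (a), take $M=\lfloor\{n/(|\hat K|+1)\}^{1/4}/\log n\rfloor$, and omit Algorithm 2 if $M<2$. The procedure uses $O(n\log n)$ operations on every data set. If $\beta\asymp\sigma^2\log n$ and $(N+1)^5\log^8n=o(n)$, it returns the CPOP estimate with probability tending to one.*

**Remark 4.2 (Scope).** These are results on computational complexity. The constants have not been optimized, the sets $\mathcal P_B$ are large, and we make no claim about speed at moderate $n$. The design is equally spaced throughout. Theorem 4.1 makes no assumption on the data, whereas exactness for the unchanged criterion is proved only with high probability over the noise.

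# Supplement

We rescale the data so that $\beta=1$, and write $x\lesssim y$ for $x\le Cy$. Section S1 collects elementary facts. Sections S2, S3 and S4 prove Theorems 4.1, 4.2 and 4.3.

## S1 Auxiliary properties of piecewise-linear fits

**Lemma S1.1 (Lines).** *Let $q$ be a line and $I=[s,t]$. Then*

$$\tfrac16|I|\{q(s)^2+q(t)^2\}\le\|q\|_I^2\le|I|\{q(s)^2+q(t)^2\}. \tag{S1}$$

*Within distance $3|I|$ of $I$,*

$$|q|\le7\max\{|q(s)|,|q(t)|\}\le7\sqrt6\,|I|^{-1/2}\|q\|_I,$$

*and the slope of $q$ is $O(|I|^{-3/2}\|q\|_I)$. The Gram matrix $G$ of the two lines with end values $(1,0)$ and $(0,1)$ satisfies $0\le G_{12}\le\frac12(G_{11}G_{22})^{1/2}$.*

*Proof.* Since $q^2$ is convex, its trapezoidal sum is at least

$$\int_Iq^2=\tfrac13|I|\{q(s)^2+q(s)q(t)+q(t)^2\}$$

and at most $\frac12|I|\{q(s)^2+q(t)^2\}$. Full weights at $1$ and $n$ add at most $\frac12\{q(s)^2+q(t)^2\}$. This proves (S1). The next two bounds follow by linear extrapolation. Finally, $G_{11},G_{22}\ge|I|/3$, while $G_{12}=(|I|^2-1)/(6|I|)$. ∎

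For windows as in (4), define the *cores* $J_j=[\max W_j,\min W_{j+1}]$. They do not overlap, and $|J_j|\ge3m_j/4$. A fit is *matched* to the windows if it has one change-point in each of $W_1,\dots,W_N$ and no others. Its $j$th segment then contains $J_j$ and has length at most $5m_j/4$.

**Lemma S1.2 (Matched fits).** *Let $g$ and $g'$ be matched fits, with lines $q_j,q_j'$, change-points $t_i,t_i'$ and slope changes $\mu_i,\mu_i'$. Put $\rho_j=\|g-g'\|_{J_j}$. Then $|q_j-q_j'|\lesssim\rho_jm_j^{-1/2}$ on $[\min W_j,\max W_{j+1}]$, and*

$$|\mu_i-\mu_i'|\lesssim(\rho_{i-1}+\rho_i)\ell_i^{-3/2},\qquad |\mu_i|\,|t_i-t_i'|\lesssim(\rho_{i-1}+\rho_i)\ell_i^{-1/2}.$$

*Proof.* Apply Lemma S1.1 to $q_j-q_j'$ on $J_j$. For the last bound, use

$$\mu_i(t_i'-t_i)=(q_i-q_i')(t_i')-(q_{i-1}-q_{i-1}')(t_i').\qquad ∎$$

**Lemma S1.3 (Noise).** *Let $\mathcal E$ be the event that $|\langle\varepsilon,q\rangle_J|\le\sqrt\gamma\,\|q\|_J$ for all intervals $J$ and lines $q$. Under Assumption 4.1 with $C_1\ge16/\gamma$, $\mathbb P(\mathcal E)\ge1-1/n$. On $\mathcal E$, if $y$ is affine on each of $k$ intervals that partition $I$, then*

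$$|\langle\varepsilon,y\rangle_I|\le(\gamma k)^{1/2}\|y\|_I. \tag{S2}$$

*Proof.* On each $J$ take an orthonormal basis of the lines. The inner product of $\varepsilon$ with either element is $\sigma$-sub-Gaussian, because $w_u^2\le w_u$. The probability that any of these exceeds $(\gamma/2)^{1/2}$ in modulus is at most $2n^2\exp\{-\gamma/(4\sigma^2)\}\le1/n$. The Cauchy–Schwarz inequality gives both claims. ∎

## S2 Proof of Theorem 4.1

We first show that Algorithm 1 exactly minimizes a criterion that differs slightly from (1) on each segment. An exchange argument then confines the effect of these differences to the places where two sets of change-points disagree.

### S2.1 The rounded criterion

For an interval $I=[s,t]$ and a line $q$, call $(B,p)$ a *rounding* of $q$ on $I$ if three conditions hold:

- $B$ serves $I$;
- $p\in\mathcal P_B^\infty$;
- at each of $s$ and $t$, the values of $p$ and $q$ lie in the same cell of the level of $B$.

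Let $\tilde c_I(q)$ be the least value of $\|X-p\|_I^2$ over roundings, and put

$$\tilde Q(K,g)=\sum_{I\text{ segment of }K}\tilde c_I(g)+|K|.$$

**Lemma S2.1 (Rounding error).** *Let $\delta\le1/36$. Roundings exist, each satisfies $\|p-q\|_I\le6\delta$, and*

$$\big|\tilde c_I(q)-\|X-q\|_I^2\big|\le7\delta\{1+D_I(q)^2\}. \tag{S3}$$

*The criterion $\tilde Q$ attains its minimum.*

*Proof.* A longest block $B$ in $I$ serves $I$. Otherwise $|I|>4|B|$, and $I$ would contain a block of length $2|B|$.

Let $j$ be the level of $B$. Take the line through the centers of the level-$j$ cells containing $q(s)$ and $q(t)$. Round its values at the ends of $B$ to the nearest multiples of $\eta_j/16$. By Lemma S1.1, this moves it by at most $7\eta_j/32<\eta_j/2$ on $B^+$, so the result is a rounding.

For any rounding of level $j$, we have $|I|\le7\cdot2^j$, so (S1) gives $\|p-q\|_I^2\le14\cdot2^j\eta_j^2\le28\delta^2$. By (3), the left side of (S3) is at most $12\delta D_I(q)+36\delta^2$, which implies the bound.

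Finally, $\tilde Q$ takes finitely many values on bounded sets and tends to infinity with $\|g\|$. ∎

### S2.2 Flatness

**Lemma S2.2.** *Every minimizer of (2), with $\alpha\le1/2$, is flat. If $\delta$ is below an absolute constant, so is every minimizer of $\tilde Q$.*

*Proof.* Let $(K,g)$ be the minimizer. Let $J=[a,b]$ maximize $D_J(g)$ over intervals contained in a segment, and call the maximum $D$.

Define $g'$ to equal $X$ at $a$ and $b$, to equal $L_J$ strictly between them, and to equal $g$ elsewhere. Obtain $K'$ by adding to $K$ those of $a-1,a,a+1,b-1,b,b+1$ that lie in $\{2,\dots,n-1\}$. Then $(K',g')$ is a fit, and by (3),

$$\|X-g'\|^2\le\|X-g\|^2-D^2.$$

For criterion (2), optimality gives $D^2\le6\cdot\frac32=9$.

For $\tilde Q$ we must also control (S3). The least-squares line on a unit interval interpolates the data, so $|X_u-g_u|\le\sqrt2D$ for every $u$. Hence $\|g'-g\|^2\le5D^2$.

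At most three old segments are altered, and they are divided into at most nine new ones. Each new segment $I'$ lies in an old one, so $D_{I'}(g')\le D+\sqrt5D\le4D$. Optimality and (S3) give

$$D^2\le6+84\delta(1+16D^2),$$

and therefore $D\le3$ when $\delta$ is small. ∎

### S2.3 What the algorithm computes

**Lemma S2.3.** *For $\delta$ as in Lemma S2.2, there is an $h$ such that $(\hat K,h)$ minimizes $\tilde Q$. Algorithm 1 uses $O(\delta^{-2}n\log n)$ operations.*

*Proof.* A *path* consists of a set $K$ and, for each segment $I$, a serving block $B$ and a line $p\in\mathcal P_B$. At each $t\in K$, the cells of the two adjoining lines must be listed, and must be equal or related as ancestor and descendant in the forest at $t$. The cost of a path is $\sum_I\|X-p\|_I^2+|K|$.

By induction on $t$, $V(B,p)$ is the least cost up to time $t$ of a partial path whose current segment uses $(B,p)$. The algorithm therefore finds a cheapest path.

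Given a path, choose $g_t$ in the smaller of the two cells at each $t\in K$. Take $g_1$ and $g_n$ from the first and last lines, and interpolate. Each $(B,p)$ is then a rounding of $g$ on its segment. Thus $\tilde Q(K,g)$ is at most the cost of the path.

Conversely, let $(K,g)$ minimize $\tilde Q$, and take a best rounding on each segment. By flatness, $D_B(p)\le3+6\delta\le4$, so $p\in\mathcal P_B$.

Let $t\in K$, and let $j$ be the larger of the two levels used next to $t$. For each $i\le j$, the corresponding segment contains a level-$i$ block $B'$ at distance less than $2^i$ from $t$. Flatness and Lemma S1.1 give

$$|g_t-L_{B'}(t)|\le21\sqrt6\,2^{-i/2}<52\cdot2^{-i/2}.$$

The cells containing $g_t$ at levels $0,\dots,j$ are therefore all listed, and form a chain in the forest. The roundings thus make up a path, whose cost is $\min\tilde Q$. This proves the first claim.

The lines $L_B$ cost $O(n)$ per level. By (S1), $|\mathcal P_B|=O(\delta^{-2})$. For each $t$ and each level, at most eight blocks have $t\in B^+$, and the listed cells form at most eight runs of $O(\delta^{-1})$ consecutive cells. Each cell can therefore be addressed in constant time. Step (c) needs one pass up the forest and one pass down. Every $t$ thus costs $O(\delta^{-2}\log n)$. ∎

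### S2.4 The exchange argument

Let $(\hat K,h)$ minimize $\tilde Q$. Put $\beta_t=1-\alpha$ on $\hat K$ and $\beta_t=1+\alpha$ elsewhere, and let $(K,g)$ minimize (2) with these penalties. Both fits are flat. Write $r=|K\triangle\hat K|$.

The value of (2) at $(K,g)$, minus its value at $(\hat K,g_{\hat K})$, is $Q(K,g)-Q(\hat K)+\alpha r$. It therefore suffices to prove

$$Q(\hat K)\le Q(K,g)+\alpha r. \tag{S4}$$

For then $\hat K$ also minimizes (2), which is (5). We may assume $r\ge1$.

*Step 1 (exchanging the fits).* Call a segment *common* if it belongs to both $K$ and $\hat K$, and let $Z$ be the union of the other segments. Every segment that is not common contains a point of $K\triangle\hat K$. Each of $K$ and $\hat K$ thus has at most $2r$ such segments, and $Z$ has at most $r$ components.

For an endpoint $t$ of a common segment, let $i(t)$ be the least number of common segments separating $t$ from $Z$. Fix an integer $m\ge1$. Define

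$$\theta_t=1\ \text{ if }i(t)=0,\qquad \frac{\theta_t}{1-\theta_t}=4^{\,m-i(t)}\ \text{ if }0<i(t)<2m,\qquad \theta_t=0\ \text{ otherwise}.$$

Put $d=g-h$. Let $u$ equal $d$ on $Z$. On each common segment, let $u$ be the line with end values $\theta_td_t$. Then $(K,h+u)$ and $(\hat K,g-u)$ are fits, and expanding the squares gives

$$Q(K,h+u)+Q(\hat K,g-u)=Q(\hat K,h)+Q(K,g)-2\langle u,d-u\rangle. \tag{S5}$$

On a common segment $I$, flatness gives $\|d\|_I\le6$. Hence $\|u\|_I$ and $\|d-u\|_I$ are bounded, by (S1).

*Step 2 (the cross term).* This step exploits the geometric decay of influence in spline least squares, for which see Demko (1977). The set $Z$ contributes nothing to $\langle u,d-u\rangle$. On a common segment, let $\theta,\theta'$ be the end weights and $x,y$ the end values of $d$. Then

$$\langle u,d-u\rangle_I=G_{11}\theta(1-\theta)x^2+G_{22}\theta'(1-\theta')y^2+G_{12}(\pi+\pi')xy,$$

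where $\pi=\theta(1-\theta')$ and $\pi'=\theta'(1-\theta)$.

Suppose both weights lie in $(0,1)$. Then $\pi/\pi'\in\{1/4,1,4\}$, so $\pi+\pi'\le\frac52(\pi\pi')^{1/2}$. The first two terms sum to at least $2(G_{11}G_{22}\pi\pi')^{1/2}|xy|$. By Lemma S1.1, the third has modulus at most $\frac54(G_{11}G_{22}\pi\pi')^{1/2}|xy|$. The contribution is therefore non-negative.

If both weights are $0$, or both are $1$, the contribution vanishes. There remain at most $4r$ segments, on which $i(\cdot)$ takes the values $\{0,1\}$ or $\{2m-1,2m\}$. On each of them, one of $u$ and $d-u$ has norm $O(4^{-m})$. Hence

$$-2\langle u,d-u\rangle\le C4^{-m}r. \tag{S6}$$

*Step 3 (rounding errors).* The fits $(K,h+u)$ and $(\hat K,h)$ have the same segments and lines, except on $Z$ and on at most $4mr$ common segments. Their rounding errors cancel everywhere else. On the exceptional segments, $D_I$ is bounded for both fits, by flatness and Step 1. Since $\tilde Q(\hat K,h)\le\tilde Q(K,h+u)$, inequality (S3) gives

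$$Q(\hat K,h)\le Q(K,h+u)+C\delta mr. \tag{S7}$$

*Step 4 (conclusion).* Combining (S5)–(S7),

$$Q(\hat K)\le Q(\hat K,g-u)\le Q(K,g)+C(\delta m+4^{-m})r.$$

Choose $m\lesssim\log(1/\alpha)$ with $C4^{-m}\le\alpha/2$. For a small enough absolute $c_0$, also $C\delta m\le\alpha/2$. This proves (S4), and Lemma S2.3 gives the running time. ∎

## S3 Proof of Theorem 4.2

Work on $\mathcal E$, with $\gamma\le1/8$ to be chosen. No constant below depends on $\gamma$. Let $(K,g)$ minimize (2) with $|\beta_t-1|\le\gamma$, and put $d=g-f$. The windows are those of the true change-points.

*Step 1 (each window contains an estimate).* If $J$ lies within a segment of $g$ and within one of $f$, flatness gives

$$\|d\|_J\le D_J(g)+\|L_J-f\|_J\le3+\sqrt\gamma\le4.$$

Suppose $K\cap W_i=\emptyset$, and put $k=\lfloor\ell_i/8\rfloor+1\le\ell_i$. Then $[\tau_i-k,\tau_i+k]$ lies in a segment of $g$. The slopes of $d$ on its two halves are $O(k^{-3/2})$ and differ by $|\Delta_i|$. Hence $\Delta_i^2\ell_i^3\lesssim1$, which is false when $C_2$ is large.

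Choose $t_i\in K\cap W_i$, with $t_0=1$ and $t_{N+1}=n$. Put $I_j=[t_j,t_{j+1}]$, let $x_j$ be the number of points of $K$ strictly inside $I_j$, and define

$$A_j=\|d\|_{I_j}^2+x_j.$$

We show that $A_j<1$ for all $j$.

*Step 2 (a local competitor).* Let $0\le a<b\le N$ and $I=[t_a,t_{b+1}]$. Define $g'$ to equal $g$ outside $I$. Inside $I$, let it equal $f$, with change-points $\tau_{a+1},\dots,\tau_b$, except near the two ends. At the left end there are three cases.

- If $a=0$, no adjustment is made.
- If $a>0$ and $x_a\ge1$, put $g'_{t_a}=g_{t_a}$ and follow $f$ from $t_a+1$. This needs at most two more change-points, $t_a+1$ and $\tau_a$. It contributes $d_{t_a}^2/2\le A_a$ to $\|g'-f\|_I^2$.
- If $a>0$ and $x_a=0$, join $(t_a,g_{t_a})$ to $(\tau_{a+1},f_{\tau_{a+1}})$ by a line.

In the last case, $g$ and $f$ are both affine on the core $J_a$. By Lemma S1.1, their two lines differ by $O(A_a^{1/2}m_a^{-1/2})$ on $[t_a,\tau_{a+1}]$. The joining line is within the same distance of both. On $[\max(t_a,\tau_a),\tau_{a+1}]$ this bounds $g'-f$ directly. If $t_a<\tau_a$, write $g'-f=(g'-g)+d$ on $[t_a,\tau_a]\subset I_a$. The contribution to $\|g'-f\|_I^2$ is again $O(A_a)$.

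Treat the right end symmetrically, and put

$$Y=A_a\mathbf 1\{a>0\}+A_b\mathbf 1\{b<N\},\qquad x=\sum_{j=a}^bx_j.$$

Then $\|g'-f\|_I^2\lesssim Y$. Strictly inside $I$, the fit $g'$ has at most $b-a+2Y$ change-points, while $g$ has $b-a+x$. Optimality gives

$$\|\varepsilon-d\|_I^2+(1-\gamma)(b-a+x)\le\|\varepsilon-(g'-f)\|_I^2+(1+\gamma)(b-a+2Y).$$

On $I$, the vector $d$ has at most $2(b-a)+x+3$ affine pieces, and $g'-f$ has at most four non-zero ones. By (S2),

$$2|\langle\varepsilon,d\rangle_I|\le\tfrac12\|d\|_I^2+2\gamma\{2(b-a)+x+3\},\qquad 2|\langle\varepsilon,g'-f\rangle_I|\le\|g'-f\|_I^2+4\gamma.$$

It follows that, for an absolute $C>1$,

$$\sum_{j=a}^bA_j\le C\{Y+\gamma(b-a+1)\}. \tag{S8}$$

If $N=0$, comparison with $g'=f$ gives (S8) with $a=b=0$ and $Y=0$.

*Step 3 (iteration).* We use the hole-filling device of Widman (1971). Fix $j_0$ and let $S_k=\sum_{|j-j_0|\le k}A_j$. For $k\ge1$, apply (S8) with $a=\max(j_0-k,0)$ and $b=\min(j_0+k,N)$. Since $Y\le S_k-S_{k-1}$,

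$$S_{k-1}\le(1-1/C)S_k+3\gamma k.$$

The sequence $S_k$ is eventually constant, so iteration gives $A_{j_0}=S_0\le3C^2\gamma$. Fix $\gamma<1/(3C^2)$. Then every $A_j<1$, so every $x_j=0$ and $|K|=N$.

*Step 4 (localization).* The fits $f$ and $g$ are now matched, with $\rho_j\le1$. Lemma S1.2 gives $|\Delta_i|\,|t_i-\tau_i|\lesssim\ell_i^{-1/2}$, as required. ∎

The same lemma bounds the slope changes $\mu_i$ of $g$. By increasing $C_2$, we may therefore assume that on $\mathcal E$ every $\gamma$-solution satisfies

$$|t_i-\tau_i|\le\ell_i/100,\qquad|\mu_i|\ge|\Delta_i|/2. \tag{S9}$$

## S4 Proof of Theorem 4.3

### S4.1 Gaussian noise separates the optimum

Call $X$ *$\kappa$-stable* if some fit $(K^*,g^*)$ satisfies

$$Q(K,g)\ge Q(K^*,g^*)+\kappa\|g-g^*\|^2\qquad\text{for all fits }(K,g). \tag{S10}$$

For $\kappa>0$ this fit is the unique minimizer of (1). Indeed, any minimizer has $g=g^*$, and its change-points are exactly the points at which $g^*$ changes slope.

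The next proof is modeled on the contact-set argument behind the Alexandrov–Bakelman–Pucci estimate.

**Lemma S4.1 (Stability).** *Let the errors be independent $\mathcal N(0,\sigma^2)$ and let $0<\kappa\le1/2$. For every $f$, the probability that $X$ is not $\kappa$-stable is at most $C\kappa n(1+\sigma^{-2})$. If $f$ has $N$ change-points and Assumption 4.1 holds, it is at most $1/n+C\kappa(N+1)\sigma^{-2}$.*

*Proof.* For $\zeta\in\mathbb R^n$, minimize

$$(1-\kappa)\|y\|^2-2\langle\zeta,y\rangle+|K| \tag{S11}$$

over all fits $(K,f+y)$, breaking ties by a fixed ordering of the sets $K$. Write $y(\zeta)$ for the minimizer, and put $T(\zeta)=\zeta+\kappa y(\zeta)$.

If $X=f+T(\zeta)$, then $Q(K,f+y)-\kappa\|y-y(\zeta)\|^2$ equals (S11) plus a constant. It is therefore minimized at $y(\zeta)$, which means that $X$ is $\kappa$-stable.

Adding the optimality inequalities at $\zeta$ and $\zeta'$ gives $\langle\zeta-\zeta',y(\zeta)-y(\zeta')\rangle\ge0$. Hence $T$ is injective.

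Let $P_K$ be the orthogonal projection onto the vectors that are affine on the segments of $K$. On the Borel set where $K$ is selected, $y(\zeta)=P_K\zeta/(1-\kappa)-(I-P_K)f$. There $T$ is affine, with determinant at least one. Changing variables on each of these finitely many sets,

$$\mathbb P(X\text{ is }\kappa\text{-stable})\ge\mathbb E\exp\Big\{-\frac{2\kappa\langle\varepsilon,y\rangle+\kappa^2\|y\|^2}{2\sigma^2}\Big\},\qquad y=y(\varepsilon). \tag{S12}$$

Every $f$ has at most $n$ change-points; call their number $N$. Comparison with $y=0$ in (S11) gives

$$\tfrac12\|y\|^2+|K|\le N+2\langle\varepsilon,y\rangle. \tag{S13}$$

Thus $\|y\|^2$ and $|\langle\varepsilon,y\rangle|$ are both $O(n+\|\varepsilon\|^2)$. The first claim follows from (S12) and $e^{-x}\ge1-x$.

On $\mathcal E$, inequality (S2) gives $2|\langle\varepsilon,y\rangle|\le\frac14\|y\|^2+4\gamma(N+|K|+1)$. Since $\gamma\le1/8$, (S13) then shows that $\|y\|^2$, $|K|$ and $|\langle\varepsilon,y\rangle|$ are all $O(N+1)$. Restricting the expectation in (S12) to $\mathcal E$ proves the second claim. ∎

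### S4.2 One round of refinement

In this subsection the windows and lengths are those of $\hat K=\{\hat\tau_1,\dots,\hat\tau_N\}$. We write $t_i^*$, $q_j^*$ and $\mu_i^*$ for the change-points, lines and slope changes of a minimizer $(K^*,g^*)$ of (1), and $Q^*$ for the minimum.

**Lemma S4.2 (Contraction).** *Suppose that $g^*$ is matched to the windows and that $(\mu_i^*)^2\ell_i^3\ge1$ for all $i$. Let $g$ be the fit at the start of a round of Algorithm 2, and suppose $R=\|g-g^*\|\le n$. If $n$ exceeds an absolute constant, the round ends with a set $K_{\rm new}$ such that*

$$Q(K_{\rm new})-Q^*\lesssim R^2/M+n^{-5}.$$

*Proof.* For $0\le i\le N+1$, let $R_i^2$ be the sum of $(g_u-g^*_u)^2$ over $\hat\tau_{i-2}\le u\le\hat\tau_{i+2}$, with indices truncated to $\{0,\dots,N+1\}$. Then $\sum_iR_i^2\lesssim R^2$. By Lemma S1.2 and the hypothesis on $\mu_i^*$,

$$|\mu_i^*|\,|t_i^*-t_i|\lesssim R_i\ell_i^{-1/2},\qquad|t_i^*-t_i|\lesssim\ell_i\min(R_i,1). \tag{S14}$$

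*Step 1 (moving the optimum to retained locations).* The group containing $t_i^*$ has a retained point $t_i'$ with

$$\mu_i^*\Lambda(t_i')\ge\mu_i^*\Lambda(t_i^*),\qquad|t_i'-t_i^*|\le|t_i^*-t_i|/M. \tag{S15}$$

Put $t_0'=1$ and $t_{N+1}'=n$. Let $g'$ interpolate the vertices $(t_i',q^*_{j(i)}(t_i'))$, and denote its lines and slope changes by $q_j'$ and $\mu_i'$. Put

$$z_i=|\mu_i^*|\,|t_i'-t_i^*|\lesssim R_i/(M\ell_i^{1/2}).$$

Consider an end $t_i'$ of segment $j$. If $j=j(i)$, then $q_j'-q_j^*$ vanishes there. Otherwise it has modulus $z_i$, and $m_j=\ell_i$. In both cases the end values of $q_j'-q_j^*$ are $O\{(R_j+R_{j+1})/(Mm_j^{1/2})\}$.

On the $j$th segment of $g'$, the vector $g^*$ equals $q_j^*$, except between $t_i'$ and $t_i^*$ for $i\in\{j,j+1\}$. There it differs from $q_j^*$ by at most $z_i$, at no more than $\ell_i$ points. Consequently,

$$\|g'-g^*\|\lesssim\frac RM,\qquad|\mu_i'-\mu_i^*|\lesssim\frac{R_{i-1}+R_i+R_{i+1}}{M\ell_i^{3/2}}. \tag{S16}$$

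*Step 2 (size of $\Lambda$).* The residual $X-g$ is orthogonal to all lines and to the hinges $(\cdot-t_i)_+$. Hence $\Lambda$ vanishes at $1$, at $n$ and at every $t_i$.

Consider the current segment next to $t_i$ whose index is not $j(i)$. Its length is $O(\ell_i)$. The increments $\Lambda(t)-\Lambda(t+1)=\sum_{u>t}(X_u-g_u)$ sum to zero over it, so one of them is non-negative and one is non-positive.

Any increment within $W_i$ differs from each of these two by a sum of $X_u-g_u$ over $O(\ell_i)$ consecutive indices in $[\min W_{i-1},\max W_{i+1}]$. Such a run meets at most four segments of $g^*$. Flatness gives $|\langle X-g^*,1\rangle_J|\le3\|1\|_J$ on each part $J$, and $|X_u-g_u^*|\le3\sqrt2$ at each point. The sum of $X-g^*$ over the run is therefore $O(\ell_i^{1/2})$, and that of $g^*-g$ is $O(R_i\ell_i^{1/2})$.

All increments of $\Lambda$ within $W_i$ are thus $O\{(1+R_i)\ell_i^{1/2}\}$. With (S14) and (S15),

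$$|\Lambda(t_i')|\lesssim(1+R_i)\min(R_i,1)\,\ell_i^{3/2}\lesssim R_i\ell_i^{3/2}. \tag{S17}$$

*Step 3 (cost of the move).* Write $g'$ and $g^*$ as lines plus sums of hinges. By (S15)–(S17),

$$\langle X-g,g'-g^*\rangle=\sum_i\{\mu_i'\Lambda(t_i')-\mu_i^*\Lambda(t_i^*)\}\ge\sum_i(\mu_i'-\mu_i^*)\Lambda(t_i')\ge-\frac{CR^2}{M}.$$

Let $K'=\{t_1',\dots,t_N'\}$, which has the same size as $K^*$. Then

$$Q(K',g')-Q^*=\|g'-g\|^2-\|g^*-g\|^2-2\langle X-g,g'-g^*\rangle\lesssim R^2/M.$$

*Step 4 (rounding the values).* Let $g''=g_{K'}$. By orthogonality, $\|g''-g'\|^2=Q(K',g')-Q(K')\lesssim R^2/M$. Hence $\|g''-g\|\lesssim R$.

By Lemma S1.2, the offsets $o_i=g''_{t_i'}-q_{j(i)}(t_i')$ satisfy $\sum_im_{j(i)}o_i^2\lesssim R^2$. In particular $|o_i|\le n^3$. Each offset can therefore be replaced by an element of $\mathcal O$ with error at most $|o_i|/M+n^{-3}$.

The resulting fit is a candidate in the round. By orthogonality and (S1), its cost exceeds $Q(K')$ by at most

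$$C\sum_im_{j(i)}(o_i^2/M^2+n^{-6})\lesssim R^2/M^2+n^{-5}.$$

Together with Step 3, this proves the lemma. ∎

### S4.3 Proof of the theorem

*Part (a).* Put $\kappa=C_3/M$, where $C_3$ is a large absolute constant. If $\kappa>1/2$, the probability bound is vacuous for large $C$. We may thus assume $n\ge M\ge2C_3$.

Work on the event that $\mathcal E$ holds and $X$ is $\kappa$-stable. By Lemmas S1.3 and S4.1, it has the stated probability. Both $\hat K$ and $K^*$ satisfy (S9). Hence $g^*$ is matched to the windows of $\hat K$, and the hypothesis on $\mu_i^*$ in Lemma S4.2 holds for large $C_2$.

Let $\Gamma$ be the excess of $Q$ over $Q^*$ at the start of a round. By (5), $\Gamma\le n$ initially, and $\Gamma$ never increases. Stability gives $R^2\le\Gamma/\kappa\le n^2$.

Suppose that the current set differs from $K^*$. Then $|t_i^*-t_i|\ge1$ for some $i$, and (S14) gives $R\gtrsim1/n$. Lemma S4.2 now yields

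$$\Gamma_{\rm new}\le\frac{CR^2}{M}\le\frac{C\Gamma}{C_3}\le\frac\Gamma2.$$

Moreover, $\Gamma\ge\kappa R^2\gtrsim C_3n^{-3}$, so $\Gamma>n^{-4}$. After $\lceil5\log_2n\rceil$ halvings we would have $\Gamma\le n^{-4}$. The algorithm must therefore have reached $K^*$, and it stays there because the minimizer is unique.

In each round, the fit and $\Lambda$ cost $O(n)$. Every vertex has $O(M^2\log^2n)$ candidates. The cost of a segment between two candidates is obtained in constant time from cumulative sums of $X_t$, $tX_t$ and $X_t^2$. A round thus uses $O\{n+(|\hat K|+1)M^4\log^4n\}$ operations, and there are $O(\log n)$ rounds.

*Part (b).* By Lemma S4.1, $X$ is $\kappa$-stable with probability at least $1-\nu$, where $\kappa=c_1\nu/\{n(1+\sigma^{-2})\}$.

Let $\mu$ be the slope change at a change-point $t$ of a minimizer of (2). Subtracting $\mu(\cdot-t)_+$ removes that change-point. By orthogonality, it increases the residual sum of squares by at most $\mu^2n^3$. Hence $\mu^2\ge1/(2n^3)$.

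Suppose $\hat K\ne K^*$. At a point of $\hat K\triangle K^*$, one of the two fits has a second difference of at least this size, and the other has second difference zero. Therefore $\|g_{\hat K}-g^*\|^2\ge1/(12n^3)$.

On the other hand, (5) and (S10) give $\kappa\|g_{\hat K}-g^*\|^2\le\alpha n$. The two bounds are incompatible when $\alpha<\kappa/(12n^4)$, which holds for small $c$. The running time is that of Theorem 4.1. ∎

*Proof of Corollary 4.1.* The choice of $M$ gives $(|\hat K|+1)M^4\log^5n\le n\log n$. On $\mathcal E$ we have $|\hat K|=N$, so $M$ takes a deterministic value. For that value, $(N+1)\log n/M\to0$, and part (a) applies. ∎

## S5 Further research directions

Three questions are left open.

1. Can the exact minimizer be computed in near-linear time for every signal? Lemma S4.2 does not cover optimal fits that represent a small level shift by two adjacent change-points.
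2. Does Theorem 4.1 extend to irregular designs? There the two end values of a segment can be almost perfectly correlated, so Lemma S1.1 fails.
3. Does it extend to smooth splines of higher degree? A short piece can then no longer absorb a mismatch at each of its ends separately.
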